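\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Constant $Q$-curvature and positive scalar curvature]{Uniformization with positive scalar curvature when the total $Q$-curvature is negative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed four-manifold with Yamabe invariant $Y>0$. We prove that the pointwise bound $Q\ge -Y^2/(60\Vol)$ forces the scalar curvature to be positive. Consequently, if the total $Q$-curvature is at least $-Y^2/60$, then $g$ is conformal to a metric with constant $Q$-curvature and positive scalar curvature. The hypothesis is optimal up to a factor less than three: the statement is false with $23$ in place of $60$, and there are counterexamples for every negative value of the total $Q$-curvature. We obtain corresponding results for manifolds with umbilic boundary, and show that umbilicity cannot be dropped.
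\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are compact, connected and four-dimensional. The $Q$-curvature and the Paneitz operator of $(M,g)$ are
\[
Q=\tfrac1{12}\big(-\Delta R+R^2-3|Ric|^2\big),\qquad
P_4\phi=\Delta^2\phi-\operatorname{div}\big(\tfrac23Rg-2Ric\big)d\phi .
\]
A subscript $w$ refers to the metric $g_w=e^{2w}g$. One has $P_4w+2Q=2Q_we^{4w}$, so on a closed manifold $k_p=\int_MQ\,dV$ depends only on the conformal class. The same is true of the Yamabe invariant
\begin{equation}\label{eq:Y}
Y=\inf_{u\in W^{1,2}\setminus\{0\}}\frac{\int_M(6|\nabla u|^2+Ru^2)\,dV}{\big(\int_Mu^4\,dV\big)^{1/2}} .
\end{equation}

Conformal metrics of constant $Q$-curvature were constructed by Chang and Yang \cite{CY} and by Djadli and Malchiodi \cite{DM}. When $Y>0$, such a metric exists if $k_p\ge0$ by Gursky \cite{G}, and more generally if $k_p>-Y^2/6$ by Gursky and Viaclovsky \cite{GV}. These results do not determine the sign of its scalar curvature. Lee \cite[Theorem 1.1]{Lee} proved that if $Y>0$ and $k_p>0$, then some conformal metric has constant $Q$-curvature and $R>0$. His hypothesis is restrictive, since it forces $\pi_1(M)$ to be finite \cite{CGY}.

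The relation between the signs of $Q$ and $R$ has also been studied in other settings. Li and Xu \cite{LX} showed that positive $Q$-curvature implies positive scalar curvature for conformal metrics on the round sphere. In dimensions $n\ge5$, Li \cite{Li} proved that $Y>0$, $Q\ge0$ and $Q\not\equiv0$ imply $R>0$, and extended the existence theorem of Gursky, Hang and Lin \cite{GHL} to $n=5$. In dimension four, Jiang, Li and Wang \cite{JLW} obtained $R>0$ from a positive lower bound for $Q$ together with a pointwise lower bound for $R$. All of these results concern nonnegative $Q$-curvature.

\bigskip

Our first theorem extends Lee's theorem to negative $k_p$, and applies to every solution.

\begin{theorem}\label{thm:exist}
Let $(M,g)$ be closed, with $Y>0$ and $k_p\ge-Y^2/60$. Then there is a conformal deformation $w$ with $Q_w$ constant and $R_w>0$. Moreover, every conformal metric of constant $Q$-curvature has positive scalar curvature.
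\end{theorem}

It follows from a pointwise estimate in which $Q$ need not be constant.

\begin{theorem}\label{thm:point}
Let $(M,g)$ be closed, with $Y>0$. If
\[
Q\ge-\frac{Y^2}{60\Vol(M,g)}\quad\text{on }M,\qquad\text{then}\qquad R\ge\frac{Y}{45\Vol(M,g)^{1/2}}\quad\text{on }M.
\]
\end{theorem}

It is natural to ask whether $Y>0$ alone suffices in Theorem \ref{thm:exist}, or at least whether the theorem holds in the whole range $k_p>-Y^2/6$ of \cite{GV}. Both answers are negative.

\begin{theorem}\label{thm:sharp}
For every $\kappa<0$ there is a closed manifold $(M,g)$ with $Y>0$ and $k_p=\kappa$ such that no conformal metric has constant $Q$-curvature and $R\ge0$. In addition:
\begin{enumerate}
\item[(a)] If $\kappa\ge-1$, one can arrange that $k_p\ge-CY^2$ for an absolute constant $C$.
\item[(b)] If $\kappa\le-\frac{50}3\pi^2$, one can take $M=S^4$, with $g$ arbitrarily $C^1$-close to the round metric and $Y^2$ arbitrarily close to $384\pi^2$.
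\end{enumerate}
In particular, Theorems \ref{thm:exist} and \ref{thm:point} are false with $23$ in place of $60$.
\end{theorem}

Thus, among lower bounds on $k_p$ alone, $k_p\ge0$ is exactly the right one. By (a), the power $Y^2$ in Theorem \ref{thm:exist} cannot be lowered. The best constant in front of $Y^2$ lies between $1/60$ and $1/23$; we do not determine it.

Now let $M$ have nonempty boundary, with outward normal $n$, second fundamental form $L$ and mean curvature $H$. Every conformal class contains metrics with $H=0$. For such a metric, \eqref{eq:Y} is Escobar's invariant $Y(M,\partial M,[g])$ \cite{E}, which we again call $Y$. The $T$-curvature of Chang and Qing \cite{CQ} then reduces to
\begin{equation}\label{eq:T}
T=\tfrac1{12}\partial_nR-R_{anbn}L_{ab}-\tfrac13\operatorname{Tr}L^3 .
\end{equation}
It satisfies $P_3w+T=T_we^{3w}$ for a natural linear operator $P_3$, and $k_{(P_4,P_3)}=\int_MQ+\oint_{\partial M}T$ is a conformal invariant. We consider two problems for a conformal deformation $w$:
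\begin{align*}
&\text{(I)}&&Q_w\text{ constant},&&T_w=0,&&H_w=0,&&R_w>0;\\
&\text{(II)}&&Q_w=0,&&T_w\text{ constant},&&H_w=0,&&R_w>0.
\end{align*}
Lee \cite[Theorem 1.2]{Lee} solved both when the boundary is umbilic, $Y>0$ and $k_{(P_4,P_3)}>0$.

\begin{theorem}\label{thm:bdry}
Let $(M,g)$ have umbilic boundary and $Y>0$.
\begin{enumerate}
\item[(a)] If $H=0$, $T\ge0$ and $Q\ge-Y^2/(60\Vol(M,g))$, then $R\ge Y/(45\Vol(M,g)^{1/2})$.
\item[(b)] Problem \textup{(I)} is solvable if $k_{(P_4,P_3)}\ge-Y^2/60$, and Problem \textup{(II)} is solvable if $k_{(P_4,P_3)}\ge0$. In these ranges, the condition $R_w>0$ follows from the other three.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bsharp}
\textup{(a)} For each of the two problems and each $\kappa<0$, there is a manifold with totally geodesic boundary, $Y>0$ and $k_{(P_4,P_3)}=\kappa$ on which the problem has no solution.

\textup{(b)} There is a metric on $[0,1]\times S^3$ with non-umbilic boundary, $Y>0$ and $0<k_{(P_4,P_3)}<4\pi^2$ for which neither problem has a solution.
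\end{theorem}

We leave open whether Problem (II) is solvable in a range of the form $k_{(P_4,P_3)}\ge-cY^2$ with $c>0$.

\bigskip

We now outline the argument. Part 1 treats closed manifolds, and Section 2 fixes the notation. A lower bound for $Q$ gives an upper bound for $\Delta R$. When the bound for $Q$ is negative, the maximum principle used in \cite{Lee} no longer keeps $R$ away from zero. In Section 3 we replace it by an estimate based on the Yamabe--Sobolev inequality. We test that inequality on a one-parameter family of functions and integrate a differential inequality in the parameter. This device is taken from Ledoux's work on volume growth \cite{Led}, with a curvature function in place of the squared distance.

The estimate requires $R\ge0$ to begin with. In Section 4 we therefore minimize a convex version of the functional of \cite{CY} under the constraint $R_w\ge0$. As in an obstacle problem, a Lagrange multiplier appears. The key observation is that the scalar curvature minus the multiplier still satisfies the inequality needed in Section 3. In Section 5 we deduce that the minimizers converge to the given metric, which proves Theorems \ref{thm:exist} and \ref{thm:point}.

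In Section 6 we prove Theorem \ref{thm:sharp}. We use rapidly oscillating metrics to subtract a prescribed measure from the $Q$-curvature while hardly changing $R$. That the Weyl energy can be increased while $Y$ is almost preserved was shown by Akutagawa, Botvinnik, Kobayashi and Seshadri \cite{ABKS}.

Part 2 treats manifolds with boundary. Section 7 contains preliminaries, and Sections 8 and 9 contain the proofs of Theorems \ref{thm:bdry} and \ref{thm:bsharp}.

\part{Closed manifolds}

\section{Preliminaries}

Put $J=R/6$ and $y=Y/6$, and let $E$ be the trace-free Ricci tensor. Then
\[
2Q=-\Delta J+\tfrac32J^2-\tfrac12|E|^2,\qquad
e^{2w}J_w=\cS(w):=J-\Delta w-|\nabla w|^2 .
\]
Let $\cH=W^{2,2}(M)$ and $X=W^{2,10}(M)\subset C^1(M)$. Define
\begin{align}
\cP(u,v)&=\int\Big[\Delta u\,\Delta v+\tfrac23R\langle\nabla u,\nabla v\rangle-2Ric(\nabla u,\nabla v)\Big]dV,\label{eq:P}\\
\cQ_g(\phi)&=\frac12\int\Big[-J\Delta\phi+\big(\tfrac32J^2-\tfrac12|E|^2\big)\phi\Big]dV.\label{eq:Q}
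\end{align}
For a smooth metric, $\cQ_g(\phi)=\int Q\phi\,dV$. The transformation law of $Q$ and the conformal invariance of $Y$ give
\begin{gather}
\cQ_{g_w}(\phi)=\tfrac12\cP(w,\phi)+\cQ_g(\phi),\label{eq:law}\\
y\Big(\int u^4\,dV_w\Big)^{1/2}\le\int\big(|\nabla u|_w^2+J_wu^2\big)\,dV_w.\label{eq:sob}
\end{gather}
Both sides of each formula are continuous in $w\in X$. By density, they hold for all $w,\phi\in X$ and $u\in W^{1,2}$.

We use the following result, whose last assertion rests on \cite{CY,G}.

\begin{theorem}[{\cite[Theorem 1.4]{GV}}]\label{thm:GV}
Let $(M,g)$ be closed, with $Y>0$ and $k_p+Y^2/6>0$. Then $P_4\ge0$, its kernel consists of the constants, and $g$ is conformal to a metric of constant $Q$-curvature.
\end{theorem}

In this situation, ellipticity gives $c>0$ such that
\begin{equation}\label{eq:coer}
\cP(w,w)\ge c\|w\|_{\cH}^2\qquad\text{whenever }\int w\,dV=0 .
\end{equation}
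We also recall a consequence of Adams' inequality (see \cite{CY}): for each $r<\infty$, the integral $\int e^{r|w|}dV$ is bounded on bounded subsets of $\cH$.

\begin{lemma}\label{lem:apriori}
Let $w\in X$ satisfy $\int w\,dV=0$ and $\cS(w)\ge0$. Then $w\ge-C$, where $C$ depends only on $g$. Moreover, $\|w\|_X$ is bounded in terms of $g$, $\|w\|_{\cH}$ and $\|\cS(w)\|_{L^{10}}$.
\end{lemma}

\begin{proof}
Add a constant to the Green's function $G$ of $-\Delta$ so that $G\ge0$. Since $\Delta w\le J$, we have $w(x)\ge-\int G(x,\cdot)J\,dV\ge-C$.

Next, $\Delta e^w=(J-\cS(w))e^w$ is bounded in $L^8$, so $e^w$ is bounded in $W^{2,8}\subset C^1$. Together with the lower bound, this bounds $w$ in $C^1$. Hence $\Delta w=J-\cS(w)-|\nabla w|^2$ is bounded in $L^{10}$.
\end{proof}

\section{A lower bound from the Sobolev inequality}

In this section $M$ may have a boundary, and $J$ denotes an arbitrary measurable function.

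\begin{proposition}\label{prop:gap}
Let $h$ be a $C^1$ metric on $M$ with volume $V$, and let $y>0$. Suppose that $K\in C^1(M)$, that $0\le J\le\max(K,0)$ almost everywhere, and that
\begin{gather}
y\Big(\int u^4\Big)^{1/2}\le\int\big(|\nabla u|^2+Ju^2\big),\label{eq:g1}\\
-\int\langle\nabla K,\nabla\phi\rangle\le\int\Big(\frac32J^2+\frac{6y^2}{5V}\Big)\phi\label{eq:g2}
\end{gather}
for all $u,\phi\in C^1(M)$ with $\phi\ge0$, where all quantities refer to $h$. Then $K\ge y/(45\sqrt V)$.
\end{proposition}

\begin{proof}
The statement is unchanged if $(h,J,K)$ is replaced by $(s^2h,s^{-2}J,s^{-2}K)$. We may therefore assume that $V=\frac45y^2$. Then $6y^2/(5V)=\frac32$ and $y/(45\sqrt V)=\sqrt5/90<\frac1{40}$.

Suppose that $\min K\le\frac1{40}$. Adding a nonnegative constant to $K$ preserves the hypotheses, so we may assume that $\min K=\frac1{40}$. Now $0\le J\le K$. For $\lambda>-\frac1{40}$, set
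\[
u=\frac1{\lambda+K},\qquad A(\lambda)=\frac1V\int(3K^2+2\lambda K+1)\,u^3 .
\]
Taking $\phi=u^3/3$ in \eqref{eq:g2} gives $\int|\nabla u|^2\le\frac12\int(K^2+1)u^3$. Also $Ju^2\le K(\lambda+K)u^3$. So the right side of \eqref{eq:g1} is at most $VA/2$. It follows that $A>0$ and
\begin{equation}\label{eq:m4}
\frac1V\int u^4\le\frac{A^2}5 .
\end{equation}
Since $K$ is Lipschitz and $\dim M=4$, we have $\int(K-\min K)^{-4}=\infty$. By monotone convergence, $A(\lambda)\to\infty$ as $\lambda\downarrow-\frac1{40}$.

Differentiation gives $-A'=V^{-1}\int(7K^2+4\lambda K+3)u^4$. Hence
\[
-(1+\lambda)A'-2A=\frac1V\int\Pi\,u^4,
\]
where
\begin{align*}
\Pi&=(1+\lambda)(7K^2+4\lambda K+3)-2(3K^2+2\lambda K+1)(\lambda+K)\\
&=3+\tfrac73\lambda-K(2K-1)(3K-2)-\tfrac13\lambda(3K-2)^2 .
\end{align*}
We claim that for $K\ge0$,
\[
\tfrac1{120}(3K-2)^2-K(2K-1)(3K-2)\le\tfrac1{30}.
\]
If $K\le\frac12$, the first term is at most $\frac1{30}$ and the second is nonpositive. If $\frac12\le K\le\frac23$, then $(2K-1)(2-3K)\le\frac1{24}$, so the left side is at most $\frac1{480}+\frac1{36}<\frac1{30}$. If $K\ge\frac23$, then $K(2K-1)\ge K/3$ and the left side is nonpositive. This proves the claim. As $\lambda>-\frac1{40}$, we obtain
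\[
\Pi\le\tfrac73(1+\lambda)+\tfrac7{10}.
\]

Put $Z=(1+\lambda)^2A$. The last bound and \eqref{eq:m4} give
\[
\Big(\frac5Z\Big)'\le\frac7{3(1+\lambda)^2}+\frac7{10(1+\lambda)^3}.
\]
Integrating from $-\frac1{40}$, where $5/Z$ tends to zero, to $\frac65$, we find
\begin{equation}\label{eq:Z}
\frac5{Z(6/5)}\le\frac73\Big(\frac{40}{39}-\frac5{11}\Big)+\frac7{20}\Big(\frac{40^2}{39^2}-\frac{5^2}{11^2}\Big)<1.63 .
\end{equation}
On the other hand, for $K\ge0$,
\[
5\big(K+\tfrac65\big)^3-8\big(3K^2+\tfrac{12}5K+1\big)=K\big(5K^2-6K+\tfrac{12}5\big)+\tfrac{16}{25}>0 .
\]
Thus $A(6/5)\le\frac58$, and $5/Z(6/5)\ge\frac{200}{121}>1.65$. This contradicts \eqref{eq:Z}.
\end{proof}

\section{A constrained minimization problem}

Let $g$ satisfy the hypotheses of Theorem \ref{thm:point}, and scale it to have volume one. Put $q=Y^2/60=\frac35y^2$. By hypothesis,
\[
\nu(\phi):=\cQ_g(\phi)+q\int\phi\,dV
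\]
is a nonnegative measure. In particular $k_p\ge-q$, so \eqref{eq:coer} holds.

For $0<\eps\le1$, consider the functionals
\[
\cF(w)=\cP(w,w)+q\log\int e^{4w}dV-4q\int w\,dV,\qquad
\cF_\eps(w)=\cF(w)+\frac\eps5\int\cS(w)^{10}dV
\]
on the set $\cA=\{w\in X:\cS(w)\ge0\}$. The functionals and the set are invariant under the addition of constants. The functional $\cF$ is convex and $\cF(0)=0$. By Jensen's inequality, $\cF(w)\ge\cP(w,w)$. We do not yet know that $0\in\cA$.

\begin{lemma}\label{lem:min}
The functional $\cF_\eps$ has a minimizer $w_\eps$ in $\cA$ with $\int w_\eps\,dV=0$. The family $(w_\eps)$ is bounded in $\cH$, and $\cF(w_\eps)\to\inf_\cA\cF$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $Y>0$, the logarithm of a positive first eigenfunction of $-\Delta+J$ belongs to $\cA$. By \eqref{eq:coer} and Lemma \ref{lem:apriori}, a minimizing sequence with mean zero is bounded in $X$. A subsequence converges weakly in $X$ and strongly in $C^1$, and along it $\cS$ converges weakly in $L^{10}$. So the limit belongs to $\cA$, and it is a minimizer by lower semicontinuity.

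For every $v\in\cA$ we have $\cF(w_\eps)\le\cF_\eps(v)\le\cF_1(v)$, and $\cF_\eps(v)\to\cF(v)$. This gives the remaining assertions.
\end{proof}

\begin{proposition}\label{prop:EL}
Let $V_\eps=\int e^{4w_\eps}dV$. Then, almost everywhere,
\begin{equation}\label{eq:low}
\cS(w_\eps)+\eps\,\cS(w_\eps)^9\ge\frac{y\,e^{2w_\eps}}{45\sqrt{V_\eps}} .
\end{equation}
\end{proposition}

\begin{proof}
Write $w=w_\eps$, $h=g_w$, $V=V_\eps$ and $\cS=\cS(w)=e^{2w}J_h$. For $\phi\in X$,
\begin{equation}\label{eq:var}
\cS(w+\tau\phi)=e^{2w}\big(J_h-\tau\Delta_h\phi-\tau^2|\nabla\phi|_h^2\big).
\end{equation}
By \eqref{eq:law}, \eqref{eq:Q} and \eqref{eq:var},
\[
\frac12\frac d{d\tau}\Big|_{\tau=0}\cF_\eps(w+\tau\phi)=-\int e^{-2w}(\cS+\eps\cS^9)\,\Delta_h\phi\,dV_h+\Lambda(\phi),
\]
where
\[
\Lambda(\phi)=\int\Big(\frac32J_h^2-\frac12|E_h|_h^2+\frac{2q}V\Big)\phi\,dV_h-2\nu(\phi).
\]
Since $\cF_\eps$ is invariant under the addition of constants, $\Lambda(1)=0$. Hence there is a function $K$, unique up to an additive constant, such that
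\begin{equation}\label{eq:K}
-\int\langle\nabla K,\nabla\phi\rangle_h\,dV_h=\Lambda(\phi)\qquad\text{for all }\phi\in W^{1,2}.
\end{equation}
The metric $h$ is $C^1$ and $\Lambda$ has a density in $L^5$, so $K\in W^{2,5}\subset C^1$. Set
\[
D=e^{-2w}(\cS+\eps\cS^9)-K\in L^{10/9}.
\]
The first variation now reads
\begin{equation}\label{eq:first}
\frac12\frac d{d\tau}\Big|_{\tau=0}\cF_\eps(w+\tau\phi)=-\int D\,\Delta_h\phi\,dV_h .
\end{equation}
Taking $u=1$ in \eqref{eq:sob} shows that $\int J_h\,dV_h>0$. We can therefore fix the constant in $K$ by requiring $\int DJ_h\,dV_h=0$.

We claim that $D\ge0$. Let $\psi$ be a bounded function with $\inf\psi>0$, and scale it so that $\int\psi\,dV_h=\int J_h\,dV_h$. Solve $-\Delta_h\phi=\psi-J_h$. Then $\phi\in X$, so $\nabla\phi$ is bounded. By \eqref{eq:var},
\[
\cS(w+\tau\phi)=e^{2w}\big((1-\tau)J_h+\tau\psi-\tau^2|\nabla\phi|_h^2\big)\ge0
\]
for small $\tau>0$. Minimality and \eqref{eq:first} give
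\[
0\le\int D(\psi-J_h)\,dV_h=\int D\psi\,dV_h .
\]
As $\psi$ is arbitrary, the claim follows.

Since $D\ge0$, $J_h\ge0$ and $\int DJ_h\,dV_h=0$, we have $D=0$ almost everywhere on $\{J_h>0\}$. On that set, $K=J_h+\eps e^{-2w}\cS^9\ge J_h$. Hence $0\le J_h\le\max(K,0)$ almost everywhere on $M$.

Finally, $\nu\ge0$ and $2q=\frac65y^2$, so \eqref{eq:K} implies \eqref{eq:g2} with $J=J_h$. Inequality \eqref{eq:g1} is \eqref{eq:sob}. Proposition \ref{prop:gap} gives $K\ge y/(45\sqrt V)$, and \eqref{eq:low} follows from $D\ge0$.
\end{proof}

\section{Proof of Theorems \ref{thm:exist} and \ref{thm:point}}

\begin{proof}[Proof of Theorem \ref{thm:point}]
We keep the notation of Section 4. By Lemmas \ref{lem:apriori} and \ref{lem:min}, $w_\eps\ge-C$ and $V_\eps\le C$ uniformly in $\eps$. So \eqref{eq:low} gives a constant $\sigma>0$, independent of $\eps$, with $\cS(w_\eps)\ge\sigma$. Fix $\tau\in(0,1)$ such that $(1-\tau)\sigma+\tau\min J\ge0$. Then
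\[
\cS\big((1-\tau)w_\eps\big)=(1-\tau)\cS(w_\eps)+\tau J+\tau(1-\tau)|\nabla w_\eps|^2\ge0,
\]
so $(1-\tau)w_\eps\in\cA$. Since $\cF$ is convex and $\cF(0)=0$,
\[
0\le\inf_\cA\cF\le\cF\big((1-\tau)w_\eps\big)\le(1-\tau)\cF(w_\eps)\longrightarrow(1-\tau)\inf_\cA\cF .
\]
Hence $\inf_\cA\cF=0$. By \eqref{eq:coer}, $w_\eps\to0$ in $\cH$.

It follows that $V_\eps\to1$ and that $\cS(w_\eps)\to J$ in $L^2$. Along a subsequence, $w_\eps\to0$ and $\cS(w_\eps)\to J$ almost everywhere. Passing to the limit in \eqref{eq:low} gives $J\ge y/45$, that is, $R\ge Y/45$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
A conformal metric of constant $Q$-curvature exists by Theorem \ref{thm:GV}. Any such metric satisfies $Q\cdot\Vol=k_p\ge-Y^2/60$, so Theorem \ref{thm:point} applies to it.
\end{proof}

\section{Counterexamples: closed manifolds}

Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant orthonormal coframe on the round $S^3$. It descends to the lens space $\Sigma_m=\mathbb Z_m\backslash S^3$. Write $d\sigma$ for the volume element. In this section $(M,g_0)$ is either the round $S^4$ or the product $(\mathbb R/2\pi\mathbb Z)\times\Sigma_m$. Away from the poles of $S^4$,
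\[
g_0=\rho(t)^2\big(dt^2+\sigma_1^2+\sigma_2^2+\sigma_3^2\big),
\]
with $\rho=1/\cosh t$ or $\rho=1$, respectively. In both cases $R_0>0$ and $k_p(g_0)\ge0$, so \eqref{eq:coer} holds for $g_0$. Here a subscript $0$ or $j$ on a geometric quantity refers to the metric $g_0$ or $g_j$.

We call $\nu$ a \emph{radial measure} if it is the sum of a measure $\psi(t)\,dV_0$, with $\psi\ge0$ bounded, and of nonnegative multiples of the area measures of finitely many slices $\{t=\text{const}\}$.

\begin{lemma}\label{lem:osc}
Let $\nu\ne0$ be a radial measure. There are smooth metrics $g_j$, with $dV_j=dV_0$ and $k_p(g_j)=k_p(g_0)-\nu(M)$, such that $g_j\to g_0$ in $C^1$, $R_j\to R_0$ uniformly, and
\[
\cP_j\to\cP_0,\qquad \cQ_j\to\cQ_0-\nu
\]
in the norms of bilinear and linear forms on $\cH$.
\end{lemma}

\begin{proof}
The slice averages of $\phi\in\cH$ are locally $\frac12$-H\"older in $t$, with norm controlled by $\|\phi\|_\cH$. So $\nu$ is a norm limit in $\cH^*$ of radial measures with bounded density. Approximating these densities in $L^2$, we see that $\nu$ is a norm limit of measures $\frac14f(t)^2dt\,d\sigma$ of the same mass, with $f$ smooth and compactly supported. By a diagonal argument, we may assume that $\nu$ has this form.

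For $\theta\in[0,2]$ and $j\in\mathbb N$, put $\beta=\theta j^{-2}f(t)\cos jt$ and
\[
g_j=\rho^2\big(dt^2+e^{2\beta}\sigma_1^2+e^{-2\beta}\sigma_2^2+\sigma_3^2\big).
\]
Then $dV_j=dV_0$, $\beta=O(j^{-2})$, $\beta'=O(j^{-1})$ and $\beta''=-\theta f\cos jt+O(j^{-1})$. The only term of the Ricci tensor that contains $\beta''$ is $-\beta''(e^{2\beta}\sigma_1^2-e^{-2\beta}\sigma_2^2)$. Therefore
\[
Ric_j=Ric_0+\theta f\cos(jt)\,(\sigma_1^2-\sigma_2^2)+O(j^{-1}).
\]
The oscillating term is trace-free and orthogonal to $Ric_0$. Hence $R_j=R_0+O(j^{-1})$ and
\[
|E_j|^2dV_j=\big(|E_0|^2+O(j^{-1})\big)dV_0+\theta^2f^2(1+\cos2jt)\,dt\,d\sigma .
\]
The terms containing $\cos jt$ or $\cos2jt$ are uniformly bounded and tend weakly to zero. Since $\cH\subset W^{1,2}$ is compact, their contributions to \eqref{eq:P} and \eqref{eq:Q} tend to zero in norm. Thus $\cP_j\to\cP_0$ and $\cQ_j\to\cQ_0-\theta^2\nu$, uniformly in $\theta$.

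In particular, $k_p(g_j)=k_p(g_0)-\theta^2\nu(M)+o(1)$. By the intermediate value theorem, we can choose $\theta=\theta_j\to1$ so that $k_p(g_j)=k_p(g_0)-\nu(M)$.
\end{proof}

Let $\mu_w=e^{4w}dV_0/\int e^{4w}dV_0$. This measure is the differential at $w$ of the convex functional $\frac14\log\int e^{4w}dV_0$. Hence
\begin{equation}\label{eq:mono}
(\mu_w-\mu_v)(w-v)\ge0 .
\end{equation}

\begin{lemma}\label{lem:stab}
Let $\kappa<0$ and $v\in C^2(M)\cap\cH$. Suppose that $\cS_0(v)<0$ somewhere and that
\[
\nu=\tfrac12\cP_0(v,\cdot)+\cQ_0-\kappa\mu_v
\]
is a radial measure. Then the metrics of Lemma \ref{lem:osc} satisfy $k_p(g_j)=\kappa$ and $Y(g_j)\to Y(g_0)$. For large $j$, no metric conformal to $g_j$ has constant $Q$-curvature and $R\ge0$.
\end{lemma}

\begin{proof}
We have $\nu(M)=k_p(g_0)-\kappa>0$, so $k_p(g_j)=\kappa$. The convergence of $Y$ follows from \eqref{eq:Y}, because $g_j\to g_0$ and $R_j\to R_0>0$ uniformly.

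Suppose that, for infinitely many $j$, the metric $e^{2w_j}g_j$ has constant $Q$-curvature and $R\ge0$. Then
\begin{equation}\label{eq:wj}
\tfrac12\cP_j(w_j,\cdot)+\cQ_j=\kappa\mu_{w_j}.
\end{equation}
Normalize $w_j$ so that $\phi_j=w_j-v$ has mean zero. Subtract the definition of $\nu$ from \eqref{eq:wj} and test with $\phi_j$:
\[
\tfrac12\cP_j(\phi_j,\phi_j)+|\kappa|(\mu_{w_j}-\mu_v)(\phi_j)
=\tfrac12(\cP_0-\cP_j)(v,\phi_j)+(\cQ_0-\nu-\cQ_j)(\phi_j).
\]
The right side is $o(1)\|\phi_j\|_\cH$. By \eqref{eq:coer} and \eqref{eq:mono}, the left side is at least $\frac c4\|\phi_j\|_\cH^2$ for large $j$. So $w_j\to v$ in $\cH$. Then $0\le\cS_j(w_j)\to\cS_0(v)$ in $L^2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $\kappa<0$. On $(\mathbb R/2\pi\mathbb Z)\times\Sigma_m$ we have $J_0=1$ and $Q_0=0$, and $P_4v=v''''-4v''$ for functions of $t$. Take $v=2\cos t$. Then $\cS_0(v)=-1$ at $t=\pi$, and
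\[
\nu=\Big(5\cos t+\frac{m|\kappa|\,e^{8\cos t}}{C_0}\Big)dV_0,\qquad C_0=2\pi^2\int_0^{2\pi}e^{8\cos t}dt .
\]
This is a radial measure once $m|\kappa|\ge C_1:=5e^8C_0$. Lemma \ref{lem:stab} then proves the first assertion.

For (a), take the least such $m$, so that $m|\kappa|\le C_1+1$. Lifting test functions gives $Y(g_0)^2\ge Y_1^2/m$, where $Y_1>0$ is the invariant for $m=1$. Hence $|\kappa|\le2(C_1+1)Y_1^{-2}\,Y(g_j)^2$ for large $j$.

For (b), identify each closed hemisphere with the unit ball $B\subset\mathbb R^4$, so that $g_0=4(1+r^2)^{-2}|dx|^2$. For small $\eta>0$, set
\[
U=\eta(2r^2-r^4)-0.282\,r^4+0.016\,r^8,\qquad v=U-\log\frac2{1+r^2}
\]
on both hemispheres. Since $U'(1)=-1$, the normal derivative of $v$ vanishes on the equator. Thus $v\in C^2(S^4)$. We have $e^{2v}g_0=e^{2U}|dx|^2$ and $\Delta U(0)=16\eta>0$, so $\cS_0(v)<0$ at the poles.

Integration by parts on each hemisphere gives
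\[
\tfrac12\cP_0(v,\cdot)+\cQ_0=Q_v\,dV_v+b\,dS,\qquad Q_v=\tfrac12e^{-4U}\Delta^2U .
\]
Here $dS$ is the area measure of the equator and $b$ is a constant. With $\xi=r^4$,
\[
\Delta^2U=-54.144+61.44\,\xi-192\eta .
\]
Its integral over $B$ is negative, while the total mass of the measure above is $8\pi^2$. Therefore $b>0$.

When $\eta=0$, we have $1-1.128\,\xi\le e^{4U}\le e^{-1.064\,\xi}$ on $B$. Consequently
\[
\Delta^2U\ge-54.144\,(1-1.128\,\xi)\ge-54.144\,e^{4U},
\]
and
\[
\Vol(e^{2v}g_0)=\pi^2\int_0^1e^{4U}d\xi\le\frac{1-e^{-1.064}}{1.064}\,\pi^2<\frac{0.655}{1.064}\,\pi^2 .
\]
It follows that
\[
Q_v\cdot\Vol(e^{2v}g_0)>-\frac{27.072\cdot0.655}{1.064}\,\pi^2>-\frac{50}3\pi^2 .
\]
The strict inequality $Q_v\cdot\Vol>-\frac{50}3\pi^2$ persists for small $\eta>0$. So for every $\kappa\le-\frac{50}3\pi^2$, the measure $\nu$ of Lemma \ref{lem:stab} is a radial measure. This proves (b), since $Y(g_0)^2=384\pi^2$.

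Finally, for $\kappa=-\frac{50}3\pi^2$ we get $k_p/Y^2\to-\frac{25}{576}>-\frac1{23}$. So Theorem \ref{thm:exist} fails with $23$ in place of $60$. By Theorem \ref{thm:GV} these classes contain metrics of constant $Q$-curvature, and these metrics violate the corresponding version of Theorem \ref{thm:point}.
\end{proof}

\part{Manifolds with boundary}

\section{Preliminaries}

Suppose that $\partial M$ is umbilic and $H=0$. Then $\partial M$ is totally geodesic and $2T=\partial_nJ$. The metric $g_w$ has $H_w=0$ exactly when $\partial_nw=0$. From now on, $\cH$ and $X$ denote the subspaces of $W^{2,2}$ and $W^{2,10}$ defined by this Neumann condition. Smooth functions are dense in both.

We keep the definitions \eqref{eq:P} and \eqref{eq:Q}. Green's formula now gives
\[
\cQ_g(\phi)=\int_MQ\phi\,dV+\oint_{\partial M}T\phi\,dS\qquad(\phi\in\cH).
\]
For smooth $w\in X$, we have $\partial_n|\nabla w|^2=0$ and, by the Codazzi equation, $Ric(\nabla w,n)=0$ on $\partial M$. Therefore
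\[
2T_we^{3w}=2T-\partial_n\Delta w,\qquad
\int\phi\,P_4w\,dV=\cP(w,\phi)+\oint\phi\,\partial_n\Delta w\,dS .
\]
So \eqref{eq:law} remains valid. Inequality \eqref{eq:sob} also holds, with no boundary condition on $u$. Lemma \ref{lem:apriori} holds with the same proof, using the Green's function and the $L^p$ estimates of the Neumann problem. Theorem \ref{thm:GV} is replaced by the following result of Catino and Ndiaye.

\begin{theorem}[{\cite[Theorem 1.9]{CN}}]\label{thm:CN}
If $\partial M$ is umbilic, $Y>0$ and $k_{(P_4,P_3)}+Y^2/6>0$, then $\cP$ is nonnegative on $\cH$ and its kernel consists of the constants.
\end{theorem}

As before, this implies \eqref{eq:coer}.

\section{Proof of Theorem \ref{thm:bdry}}

\begin{proof}[Proof of \textup{(a)}]
We run the argument of Sections 4 and 5 in the Neumann spaces $\cH$ and $X$. The functional
\[
\nu(\phi)=\int(Q+q)\phi\,dV+\oint T\phi\,dS
\]
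is still a nonnegative measure. Thus $k_{(P_4,P_3)}\ge-q$, and Theorem \ref{thm:CN} gives \eqref{eq:coer}. In Lemma \ref{lem:min}, we use the first Neumann eigenfunction of $-\Delta+J$.

In Proposition \ref{prop:EL}, equation \eqref{eq:K} becomes a Neumann problem for $\Delta_h$. Its interior datum lies in $L^5$. Its boundary datum is $2Te^{-3w}$, which is the trace of a $W^{1,5}$ function. So again $K\in W^{2,5}\subset C^1$. For $\phi\in X$ we have $\Lambda(\phi)=\int K\Delta_h\phi\,dV_h$, because $\partial_n\phi=0$; this gives \eqref{eq:first}. The equation $-\Delta_h\phi=\psi-J_h$ is solved with the Neumann condition. Since $\nu\ge0$, inequality \eqref{eq:g2} holds for all nonnegative $\phi\in C^1(M)$, and Proposition \ref{prop:gap} was proved for manifolds with boundary. Hence \eqref{eq:low} holds. Section 5 then applies without change.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
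Write $k=k_{(P_4,P_3)}$. In the stated ranges, a metric satisfying the first three conditions of (I) or (II) satisfies the hypotheses of (a). So it has $R>0$, and only existence remains to be shown.

For $k>0$, existence is \cite[Theorem 1.2]{Lee}. For $k=0$ the two problems coincide. It therefore suffices to treat (I) when $-Y^2/60\le k\le0$. Choose a background metric with $H=0$, and minimize
\[
\cP(w,w)+4\cQ_g(w)-k\log\int e^{4w}dV
\]
over $\cH$. This functional is convex and invariant under the addition of constants. On functions of mean zero it is coercive, by \eqref{eq:coer} and Jensen's inequality. A minimizer is a weak solution of
\[
P_4w+2Q=\frac{2ke^{4w}}{\int e^{4w}dV}\ \text{ in }M,\qquad \partial_nw=0,\quad\partial_n\Delta w=2T\ \text{ on }\partial M .
\]
It is smooth, by Neumann regularity applied alternately to $\Delta w$ and $w$. Hence $Q_w$ is constant and $T_w=H_w=0$.
\end{proof}

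\section{Counterexamples: manifolds with boundary}

\begin{proof}[Proof of Theorem \ref{thm:bsharp}\textup{(a)}]
Let $M=I\times\Sigma_m$ with the product metric, where $I$ is a compact interval. Then $\cQ_0=0$, and \eqref{eq:coer} holds by Theorem \ref{thm:CN}. Allow the slices in a radial measure to be boundary components, and take $f$ in Lemma \ref{lem:osc} to be supported in the interior of $I$. Then $g_j=g_0$ near $\partial M$, so $\cH$ does not depend on $j$. The proofs of Lemmas \ref{lem:osc} and \ref{lem:stab} go through. They show that, for large $j$, no solution $w_j\in\cH$ of \eqref{eq:wj} gives a metric with $R\ge0$.

A solution of (I) satisfies \eqref{eq:wj}. Take $I=[0,\pi]$ and $v=2\cos t$. Since $v'$ and $v'''$ vanish at the endpoints, $\nu=5\cos t\,dV_0+|\kappa|\mu_v$. As in Section 6, this is a radial measure for large $m$, and $\cS_0(v)=-1$ at $t=\pi$.

A solution of (II) satisfies \eqref{eq:wj} with $\mu_w=e^{3w}dS/\oint e^{3w}dS$. This choice also satisfies \eqref{eq:mono}, so Lemma \ref{lem:stab} applies to it. Take $I=[-\frac12,\frac12]$ and $v=(t^2-\frac14)^2$. Then $v\in\cH$, $\cS_0(v)=-1$ on $\partial M$, and
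\[
\nu=(14-24t^2)\,dV_0+\Big(\frac{m|\kappa|}{4\pi^2}-6\Big)dS .
\]
This is a radial measure for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bsharp}\textup{(b)}]
On $[0,1]\times S^3$, let
\[
g=dt^2+e^{2\beta(t)}\sigma_1^2+e^{-2\beta(t)}\sigma_2^2+\sigma_3^2 .
\]
The slices have principal curvatures $\beta',-\beta',0$. Hence $H=0$, $\operatorname{Tr}L^3=0$ and $R_{anbn}L_{ab}=\pm2\beta'\beta''$. By \eqref{eq:T}, $T=\frac12\partial_nJ+\theta_i$ at $t=i$, where $\theta_i=\pm2\beta'(i)\beta''(i)$.

Put $a=4J-2Ric(\partial_t,\partial_t)$ and $\zeta=\frac32J^2-\frac12|E|^2$. The functions $J$ and $a$ depend only on $\beta$ and $\beta'$, while $\zeta$ is at most quadratic in $\beta''$. For $\beta=0$ they equal $1$, $4$ and $0$. So if $\beta$ is small in $W^{2,2}(0,1)$, then
\[
0.9\le J\le1.1,\qquad0\le a\le5,\qquad\int_0^1|\zeta|\,dt\le\tfrac12 .
\]
The numbers $\theta_i$ can be prescribed arbitrarily while $\beta$ is kept this small. Choose $\theta_0=-5$ and $\theta_1=6$. Then $Y>0$, the boundary is not umbilic, and
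\[
k_{(P_4,P_3)}=2\pi^2\Big(\theta_0+\theta_1+\frac12\int_0^1\zeta\,dt\Big)\in(0,4\pi^2).
\]

A solution $w$ of either problem has $H_w=0$ and $Q_w,T_w,R_w\ge0$. Let $v(t)$ be the average of $w$ over left translations, which are isometries of $g$. The quantities $Q_we^{4w}$, $T_we^{3w}$ and $H_we^w$ are affine in $w$, and $\cS$ is concave. So $g_v$ also has $H_v=0$ and $Q_v,T_v,R_v\ge0$. Put $s=v'$ and $z=J-s'$. Then $s(0)=s(1)=0$, and
\begin{gather*}
0\le\cS(v)=z-s^2,\qquad 0\le2Q_ve^{4v}=\zeta-(z'+as)',\\
0\le2T_ve^{3v}\big|_{t=0}=2\theta_0-z'(0).
\end{gather*}
The last two inequalities give $z'+as\le-9$. The first gives $z\ge0$, so $s'\le1.1$, and hence $s\ge-1.1$ because $s(1)=0$. Therefore $z'\le-3.5$. Since $z(1)\ge0$, we get $\int_0^1z\,dt\ge1.75$. But $\int_0^1z\,dt=\int_0^1J\,dt\le1.1$, a contradiction.
\end{proof}

On a non-umbilic boundary, $T$ can be altered by pointwise conformal invariants without changing its transformation law. The last example concerns the Chang--Qing curvature \eqref{eq:T}, which is the one used in \cite{Lee}.

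\end{document}
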